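\documentclass[aps,pra,reprint]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Quantum Metrology with Discrete-time Error Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum metrology seeks an estimation error inversely proportional to the
sensing time. Error correction can protect this Heisenberg scaling against
noise, but when recoveries are separated by an interval $\tau$, particular
codes are known to protect it only for a limited time. In this work, the
best performance of any protocol is determined for every finite-dimensional
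probe under Markovian noise. The main result is that the optimal quantum
Fisher information of $n$ probes used for a time $T$ is of order
$\min\{(nT)^2,nT\tau^{1-m}\}$, where the integer $m$ is computed from
products and commutators of the operators in the master equation. The exact
leading coefficient is obtained on every time scale between consecutive
powers of $1/\tau$. It is further shown that Heisenberg scaling up to time
$T$ takes $\Theta(T^{m/(m-1)})$ recoveries, even if their times are chosen
adaptively. For qubits with signal $\omega Z$ and bit flips at rate
$\gamma$, the optimal information rate is found in closed form for all
$\tau$. It behaves as $3/(\gamma\omega^2\tau^2)$ per qubit, and this value
is approached by Calderbank--Shor--Steane (CSS) codes without noiseless
memory.
\end{abstract}

\maketitle

\section{Introduction}

The precision of a quantum frequency estimate is limited by the quantum
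Fisher information (QFI) $F$ through $\delta\omega\geq F^{-1/2}$. With $n$
noiseless probes and a sensing time $T$, the QFI can grow as $(nT)^2$, which
is the Heisenberg limit (HL) \cite{Giovannetti2011}. Markovian noise usually
reduces the growth to $nT$, the standard quantum limit (SQL)
\cite{Huelga1997,Demkowicz2012}.

Quantum error correction can prevent this loss \cite{QEC2014}. With
arbitrarily fast control, it does so exactly when the
Hamiltonian-not-in-Lindblad-span (HNLS) condition holds
\cite{Demkowicz2017,Zhou2018}. In that limit the optimal asymptotic
coefficients are known \cite{Zhou2018,Zhou2020}, as are bounds at finite $T$
\cite{FiniteT}.

Less is known when recoveries are separated by a finite interval $\tau$.
For qubits with perpendicular noise, Liaubait\.e, Ramacciotti and
Rau{\ss}endorf \cite{LRR} analyzed a protocol based on CSS codes. For the
Steane and Shor codes they found a Heisenberg-like window proportional to
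$\tau^{-1}$ at small $\tau$, and they anticipated a longer window at higher
distance. Shettell \emph{et al.}\ \cite{Shettell2021} had obtained a window
proportional to $\tau^{-2}$ for parity-check and bit-flip codes, and had
conjectured that every strategy loses Heisenberg scaling after a finite
time. Specific finite-rate schemes have also been studied for autonomous
correction \cite{Rojkov2022,Kwon2025}, faulty circuits \cite{FT2026} and
non-Markovian noise \cite{Shravan2026}. The theory of Zhou and Jiang
\cite{Zhou2021} covers all protocols and gives the limit $T\to\infty$ at each
fixed $\tau$ as a semidefinite program. It does not determine how that limit
depends on $\tau$ or when it sets in.

In this work, the optimization over all codes, recoveries and adaptive
measurements is carried out jointly in $n$, $T$ and $\tau$, for an arbitrary
finite-dimensional Lindblad equation. The optimal window is shown to end at
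$nT\asymp\tau^{1-m}$, where $m$ is an algebraic invariant of the model and
HNLS is the condition $m\geq2$. Between consecutive powers of $1/\tau$, the
upper and lower bounds agree in their leading coefficient.

The same integer fixes the number of recoveries required under an arbitrary
schedule. It also fixes the scaling with $n$ when no intermediate recovery is
available, which generalizes the exponent $5/3$ found numerically for
perpendicular noise in Ref.~\cite{Chaves2013}.

Finally, the model of Ref.~\cite{LRR} is solved explicitly. A closed-form
bound is derived that no code can exceed, whatever its distance. As
$\tau\to0$, a CSS construction approaches this bound. Its information rate
exceeds those of Ref.~\cite{LRR} by an unbounded factor and that of
Ref.~\cite{Shettell2021} by a factor approaching $4e$.

\section{Theory}
\label{sec:theory}

Each of $n$ probes has dimension $d$ and evolves independently under
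\begin{align}
 \cL(\rho)&=K\rho+\rho K^\dagger+\sum_{j=1}^{r}L_j\rho L_j^\dagger,
 \nonumber\\
 K&=-i(H_0+\omega G)-\frac12\sum_{j}L_j^\dagger L_j .
 \label{eq:model}
\end{align}
The operators $H_0$, $G$ and $L_j$ are known, and $G$ is not a multiple of
the identity. A dot denotes $\partial_\omega$. As usual in local estimation,
a protocol may be tuned to the working value of $\omega$ but is held fixed
when the derivative is taken.

At the times $0,\tau,\ldots,T=M\tau$, a protocol may apply any instantaneous
quantum operation to the probes and to a noiseless memory. The supremum of
the final QFI over all such protocols is denoted by $F=F(n,T,\tau)$. This
class contains every code, decoder and readout, as well as repetitions of
shorter experiments. The total probe time and the number of probe intervals
are written as
\begin{equation}
 \cT=nT,\qquad Q=nM=\cT/\tau .
\end{equation}

The errors occurring within one interval are now ordered by their size. Let
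$\cD(A)=[A,K]$. The operator $\cD^k(L_j)$, $k\geq0$, is called a letter of
weight $2k+1$. A word is a product of letters, and its weight is the sum of
their weights. The empty word is $I$, with weight zero. A word of weight $w$
will be seen to enter the evolution with amplitude $\tau^{w/2}$. Define
\begin{align}
 \cV_w&=\operatorname{span}\{\text{words of weight at most }w\},
 \nonumber\\
 \cS_w&=\operatorname{span}\{A^\dagger B:\ A,B\in\cV_w\}.
 \label{eq:spans}
\end{align}
Thus $\cS_0=\mathbb CI$, and $\cS_1$ is the Lindblad span. The increasing
sequence $\cS_w$ reaches its final value at some index $\ell$. The
\emph{order} of the signal and its distances from the spans are
\begin{equation}
 m=\min\{w:G\in\cS_w\},\quad
 \Delta_k=\min_{S\in\cS_k}\|G-S\|,
 \label{eq:order}
\end{equation}
where $\|\cdot\|$ is the operator norm and $m=\infty$ if $G\notin\cS_\ell$.

These spaces are obtained by linear algebra. The Leibniz rule gives
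$\cV_w=\cV_{w-1}+\sum_jL_j\cV_{w-1}+\cD(\cV_{w-2})$. The sequence therefore
stops once three consecutive terms agree, so $\ell\leq2d^2$.

Every finite order occurs. For a spin with more than $2m$ levels, take
$H_0=0$, $L=J_z$ and $G=J_z^{2m}$. Then $\cS_w$ consists of the polynomials
in $J_z$ of degree at most $2w$, and the order is $m$.

Grading errors by the number of jumps is standard
\cite{KLV2000,Lebreuilly2021}, and it was used for a sufficient condition in
metrology in Ref.~\cite{Kwon2025}. Iterated commutators with the Hamiltonian
are familiar from the structure theory of quantum Markov semigroups
\cite{Deschamps2014}. Equation~\eqref{eq:spans} combines the two, with
weights analogous to those used for hypoelliptic operators
\cite{Rothschild1976}.

\section{Methods}
\label{sec:methods}

\subsection{Parameter estimation}

One interval of one probe is represented by an isometry $U$ into the probe
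and an environment. For a Hermitian operator $h$ on the environment, set
\begin{align}
 \alpha&=(\dot U+ihU)^\dagger(\dot U+ihU),\nonumber\\
 \beta&=\beta_0-U^\dagger hU,\qquad \beta_0=iU^\dagger\dot U .
\end{align}
For every choice of $U$ and $h$,
\begin{equation}
 \tfrac12\sqrt F\leq Q\|\beta\|+\sqrt{Q\|\alpha\|}.
 \label{eq:upper}
\end{equation}
This is a form of the channel-extension bound
\cite{Fujiwara2008,Adaptive}. A proof that also allows adaptive interval
lengths is given in Appendix~\ref{app:adaptive}. The isometry constructed in
Appendix~\ref{app:dilation} occupies a finite-dimensional subspace of the
environment, on which $h$ is taken to act, and satisfies
\begin{equation}
 \|\dot U\|\leq\tau\|G\|,\qquad
 \beta_0=\int_0^\tau e^{s\cL^\dagger}(G)\,ds .
 \label{eq:beta0}
\end{equation}

\subsection{Discrete-time error correction}

The codes used for the lower bounds have the form introduced in
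Ref.~\cite{Zhou2021}. Their two codewords are purifications of probe states
$\rho_0$ and $\rho_1$, labelled by a qubit in the memory. Take both states to
have full rank, let $\rho_s=(1-s)\rho_0+s\rho_1$, and define
\begin{equation}
 \chi=\frac12\sup_{0\leq s\leq1}\ \sup_{h\neq0}
 \frac{|\Tr[(\rho_0-\rho_1)U^\dagger hU]|}
      {\sqrt{\Tr[\rho_sU^\dagger h^2U]}} .
 \label{eq:chi}
\end{equation}
This quantity measures how well the environment distinguishes the codewords.
Appendix~\ref{app:recovery} gives a recovery after which the logical
populations are unchanged and the logical coherence is multiplied by a
number $\xi$. At the working point, $\xi$ is real and
\begin{align}
 &\xi\geq1-\chi^2/2,\nonumber\\
 &\bigl|\dot\xi+i\Tr[(\rho_0-\rho_1)\beta_0]\bigr|
   \leq2\tau\|G\|\chi .
 \label{eq:code}
\end{align}

Two kinds of logical input are used. A GHZ state spread over $Q$ intervals
gives
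\begin{equation}
 F\geq Q^2\xi^{2Q-2}|\dot\xi|^2 .
 \label{eq:ghz}
\end{equation}
For the second kind, a known result is needed \cite{Ulam2001,Zhou2021}. If
each of $\nu$ qubits undergoes dephasing that multiplies its coherence by
$e^{-\zeta/2-i\phi}$, with $\zeta>0$ fixed, then there are spin-squeezed
inputs, without ancillas, whose QFI for $\phi$ obeys
\begin{equation}
 \lim_{\nu\to\infty}\frac{F_\phi}{\nu}=\frac1{e^\zeta-1}.
 \label{eq:squeezed}
\end{equation}

\subsection{Short-interval reduction}
\label{sec:reduction}

Let $\eps=\sqrt\tau$. For small $\tau$, Appendix~\ref{app:kraus} constructs
orthonormal environment vectors $\ket{e_b}$ and integer weights $w_b$ such
that
\begin{equation}
 U=\sum_bE_b\otimes\ket{e_b},\qquad
 \eps^{-w_b}E_b\longrightarrow\bar E_b .
\end{equation}
The limits $\bar E_b$ with $w_b\leq w$ form a basis of $\cV_w$. The operator
$h$ is parametrized by a Hermitian matrix $x$ as
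\begin{equation}
 h(x)=\sum_{b,b'}\eps^{-\min(w_b,w_{b'})}x_{bb'}\ket{e_b}\bra{e_{b'}} .
\end{equation}

Let $P_w$ be the Hilbert--Schmidt projector onto the orthogonal complement
of $\cS_{w-1}$ in $\cS_w$, with $\cS_{-1}=0$. Put
$\Pi_k=\sum_{w\leq k}P_w$ and $\Lambda_\eps=\sum_{w\leq\ell}\eps^{-w}P_w$,
and define the real-linear maps
\begin{align}
 \Phi_\eps(x)&=\Lambda_\eps\bigl(U^\dagger h(x)U\bigr),\nonumber\\
 \Psi_\eps(x)&=\bigl(\bra{e_b}h(x)U\bigr)_b .
 \label{eq:maps}
\end{align}
The second is a column of operators, with $\|\Psi_\eps(x)\|=\|h(x)U\|$.

The central technical statement, proved in Appendix~\ref{app:limit}, is that
both maps converge as $\eps\to0$, that \emph{$\Psi_0$ is injective}, and that
\emph{$\Phi_0$ maps onto the Hermitian part of $\cS_\ell$}. For finite $m$,
the rescaled signal also converges,
\begin{equation}
 y_\eps=\eps^{m-2}\Lambda_\eps(\beta_0)\longrightarrow
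 y=\sum_{j\geq0}\frac{P_{m+2j}(\cL^\dagger)^j(G)}{(j+1)!}.
 \label{eq:y}
\end{equation}
For $k\geq m$, define
\begin{equation}
 \kappa_k=4\min_x\bigl\{\|\Psi_0(x)\|^2:\ \Pi_k\Phi_0(x)=\Pi_ky\bigr\}.
 \label{eq:kappa}
\end{equation}
This is a finite semidefinite program that does not involve $\tau$. It is
feasible because $\Phi_0$ is onto. Its value is positive because $\Psi_0$ is
injective and $P_my=P_mG\neq0$.

\section{Results}
\label{sec:results}

The general results are derived in Appendix~\ref{app:scaling} and those for
qubits in Appendix~\ref{app:qubit}. Unless stated otherwise, constants depend
only on the operators in Eq.~\eqref{eq:model} at the working point.

\subsection{Optimal Heisenberg-like window}

For every model there are constants $c,C,\tau_0>0$ such that, for all
$n,M\geq1$ and $0<\tau\leq\tau_0$,
\begin{equation}
 \boxed{\ c\leq\frac{F(n,T,\tau)}{\min\{\cT^2,\ \cT\tau^{1-m}\}}\leq C .\ }
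 \label{eq:main}
\end{equation}
For $m=\infty$ the minimum is understood as $\cT^2$.

For finite $m$, Heisenberg-like scaling can therefore be maintained up to
$nT\asymp\tau^{1-m}$, and no protocol maintains it longer. For
$\tau>\tau_0$ one has $F\leq C\cT$. Within discrete-time protocols, the loss
of Heisenberg scaling conjectured in Ref.~\cite{Shettell2021} thus occurs
for every model of finite order, while it fails for $m=\infty$.

\subsection{Leading coefficients and HL--SQL crossover}

Fix an integer $k\geq1$ and consider any sequence of parameters with
\begin{equation}
 \tau\to0,\qquad \cT\tau^{k-1}\to\infty,\qquad \cT\tau^{k}\to0 .
 \label{eq:regime}
\end{equation}
The last condition may be dropped if $k\geq\ell$. Then
\begin{equation}
 \boxed{\ F=[1+o(1)]\times
 \begin{cases}
  4\Delta_k^2\,\cT^2, & k<m,\\[2pt]
  \kappa_k\,\cT\tau^{1-m}, & k\geq m .
 \end{cases}\ }
 \label{eq:sharp}
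\end{equation}

The case $k=1$ reproduces the fast-control coefficients of
Refs.~\cite{Zhou2018,Zhou2020}. Each time $\cT$ passes another power of
$1/\tau$, errors of the next weight have to be corrected, and the Heisenberg
coefficient changes from $4\Delta_k^2$ to $4\Delta_{k+1}^2$. The ratio
$F/\cT^2$ therefore passes through a sequence of plateaus. The crossover to
the SQL takes place when correcting the next weight would remove the whole
signal.

\subsection{Arbitrary correction schedules}

Let $2\leq m<\infty$. Suppose that a protocol uses at most $Q$ probe
intervals of total length at most $\cT$. Each length may be selected from an
arbitrary finite set according to earlier measurement outcomes. Then
\begin{equation}
 F\leq C\bigl(Q^{2-2/m}+\cT\bigr).
 \label{eq:budget}
\end{equation}
For fixed $n$ and any fixed $0<\lambda<4\Delta_{m-1}^2$, the least number of
intervals that permits $F\geq\lambda\cT^2$ is consequently
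\begin{equation}
 Q_{\min}=\Theta\bigl(\cT^{m/(m-1)}\bigr),\qquad \cT\to\infty .
 \label{eq:Qmin}
\end{equation}
Equal spacing attains this order, so adaptive timing saves at most a
constant factor.

\subsection{Terminal-only recovery}

Without intermediate operations, a single interrogation has $T=\tau=t$, and
the figure of merit under repetition is the QFI per unit time. For finite
$m$ and $n\to\infty$,
\begin{equation}
 \sup_{t>0}\frac{F(n,t,t)}{t}=\Theta\bigl(n^{2-1/m}\bigr),
 \label{eq:terminal}
\end{equation}
and this order is attained at $t\asymp n^{-1/m}$. The exponents of
ancilla-assisted models of finite order are thus exactly
$1,\frac32,\frac53,\frac74,\ldots$. The case $m=3$ contains the
perpendicular-noise scaling of Refs.~\cite{Chaves2013,Brask2015}.

\subsection{Discrete-time correction under perpendicular noise}

The model of Ref.~\cite{LRR} has $H_0=0$, $G=Z$ and $L=\sqrt\gamma X$. Here
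$\cD(X)=-2\omega Y$, so $\cS_1=\cS_2=\operatorname{span}\{I,X\}$. For
$\omega\neq0$, which is assumed from now on, $\cS_3$ contains $XY=iZ$. Hence
$m=\ell=3$ and $\Delta_1=\Delta_2=1$. The noiseless value $4n^2T^2$ is
asymptotically attainable for $nT\ll\tau^{-2}$, and Heisenberg scaling up to
time $T$ takes $\Theta(T^{3/2})$ recoveries.

The long-time optimum can be given for every $\tau>0$. With
$\Omega=\sqrt{4\omega^2-\gamma^2}$, which may be imaginary, let
\begin{align}
 u&=e^{-\gamma\tau}\Bigl[\cos\Omega\tau
    -\frac{2i\omega}{\Omega}\sin\Omega\tau\Bigr],\nonumber\\
 v&=e^{-\gamma\tau}\frac{\gamma}{\Omega}\sin\Omega\tau,\qquad
 q=\frac{1-e^{-2\gamma\tau}}2 .
 \label{eq:uvq}
\end{align}
Then every protocol satisfies
\begin{equation}
 \frac{F}{nT}\leq f(\tau)
 =\frac{(q-v^2)|\dot u|^2+(q+v^2)\dot v^2}{\tau\,(q^2-v^2)},
 \label{eq:f}
\end{equation}
and the optimal ratio $F/(nT)$ tends to $f(\tau)$ as $nT\to\infty$. For small
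intervals,
\begin{equation}
 f(\tau)=\frac{3}{\gamma\omega^2\tau^2}\,[1+O(\tau)] .
 \label{eq:fsmall}
\end{equation}
After conversion of conventions, this agrees with the short-time coefficient
obtained numerically in Ref.~\cite{Chaves2013} for a bound on uncontrolled
probes.

Equation~\eqref{eq:f} limits what code distance can achieve. A code that
retains a fraction $\lambda$ of the QFI $4nT^2$ of independent noiseless
qubits must have $T\leq f(\tau)/(4\lambda)$, whatever its length, distance
and decoder.

\subsection{Asymptotically optimal CSS codes}

No noiseless memory is needed to approach Eq.~\eqref{eq:fsmall}. Consider
the repetition code of odd length $n_0\geq7$, which is the CSS code with
stabilizers $Z_iZ_{i+1}$. After each interval the syndrome is measured and
the $j<n_0/2$ minority qubits are flipped. A logical $Z$ rotation then
multiplies the coherence by $e^{i(n_0-j)\varphi}$, where $\varphi=-\arg u$ at
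the working point. This removes the mean phase associated with the detected
flips. Compensating the mean phase of a detected jump is known from bosonic
error correction \cite{Ofek2016}.

Let $\tau\to0$ with
\begin{equation}
 \zeta=\tfrac43\,n_0\gamma\omega^2\tau^2t
 \label{eq:zeta}
\end{equation}
held fixed, where $t$ is the interrogation time. A single block prepared in
$\ket{+_L}$ and measured in the logical $Y$ basis yields the Fisher
information
\begin{equation}
 F_{\rm block}=4n_0^2t^2e^{-\zeta}\,[1+o(1)] .
 \label{eq:block}
\end{equation}
Its rate per qubit is largest at $\zeta=1$, where it equals $f(\tau)/e$ to
leading order. For $\nu$ blocks in a logical spin-squeezed state,
\begin{equation}
 \liminf_{\nu\to\infty}\ \liminf_{\tau\to0}\
 \frac{F_{\rm sq}}{\nu n_0t\,f(\tau)}\geq\frac{\zeta}{e^\zeta-1}.
 \label{eq:css}
\end{equation}
The right-hand side tends to one as $\zeta\to0$.

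The protocols are compared in Table~\ref{tab:compare}. In the present
conventions, the result of Ref.~\cite{Shettell2021} is Eq.~\eqref{eq:block}
with $e^{-4\zeta}$ in place of $e^{-\zeta}$.

\begin{table}[t]
 \caption{Fisher information per qubit and per unit time as $\tau\to0$, at
 fixed $\gamma$ and $\omega\neq0$, with the interrogation time optimized.}
 \label{tab:compare}
 \begin{tabular}{lc}
  \toprule
  Protocol & Rate\\
  \midrule
  Steane and Shor protocols \cite{LRR} & $\Theta(1/\gamma^2\tau)$\\
  Parity-check code \cite{Shettell2021} & $3/(4e\gamma\omega^2\tau^2)$\\
  One block, Eq.~\eqref{eq:block} & $3/(e\gamma\omega^2\tau^2)$\\
  Squeezed blocks, Eq.~\eqref{eq:css} & $\to3/(\gamma\omega^2\tau^2)$\\
  Any protocol, Eq.~\eqref{eq:f} & $\leq3/(\gamma\omega^2\tau^2)$\\
  \bottomrule
 \end{tabular}
\end{table}

\section{Discussion}

Two mechanisms limit a discretely corrected sensor. Several jumps may occur
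within one interval, which produces the products in Eq.~\eqref{eq:spans}. In
addition, the time of a jump within the interval is unknown, which produces
the commutators.

Both are visible in the decay rates of Ref.~\cite{LRR}. The term
proportional to $\gamma^2\tau$ comes from two flips in a block, and a larger
distance removes it. The term proportional to $\gamma\omega^2\tau^2$ comes
from a single flip at an unknown time. The syndrome reveals the mean of the
resulting phase, but correcting its fluctuation requires correcting both $X$
and $Y$, which also removes the signal $Z$. Distance can therefore extend the
window from order $\tau^{-1}$ to order $\tau^{-2}$, and no further.

Unlike HNLS, the order depends on the Hamiltonian at the working point. In
the qubit model it is infinite at $\omega=0$, in agreement with the
divergence of Eq.~\eqref{eq:fsmall}. A static compensating field can be
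included in $H_0$, in which case $\omega$ in Eq.~\eqref{eq:f} is the residual
detuning.

The analysis has several limitations. It concerns local estimation with
ideal, instantaneous operations. The general lower bounds use a noiseless
memory, which has been removed only for the qubit model. At the transition
scales $\cT\asymp\tau^{-k}$, the optimum is determined only up to the
constants in Eq.~\eqref{eq:main}. The upper bounds remain valid when the
memory or the operations suffer additional $\omega$-independent noise.

\section{Conclusion}

The optimal precision under discrete-time error correction was determined
for arbitrary finite-dimensional Markovian probes. A single integer fixes the
length of the Heisenberg-like window, the number of recoveries needed to
reach a given time, and the scaling without intermediate recovery. Exact
leading coefficients were obtained between the transition scales.

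For qubits with perpendicular noise, the optimal information rate was found
in closed form and shown to be approached by CSS codes. The exact crossover
functions, and general constructions without noiseless memory, remain open.

\clearpage
\onecolumngrid
\appendix

\section{Noisy evolution}

This appendix constructs the isometry for one interval and proves the
statements of Sec.~\ref{sec:reduction}.

\subsection{Action of the dynamics on the spans}

By definition $\cV_w\cV_{w'}\subseteq\cV_{w+w'}$, and the Leibniz rule gives
$\cD(\cV_w)\subseteq\cV_{w+2}$. Let $\cK(O)=K^\dagger O+OK$. Since
$K+K^\dagger=-\sum_jL_j^\dagger L_j$,
\begin{align}
 \cK(A^\dagger B)&=\cD(A)^\dagger B+A^\dagger\cD(B)
   -\sum_j(L_jA)^\dagger(L_jB),\\
 \cL^\dagger(A^\dagger B)&=\cK(A^\dagger B)+\sum_j(AL_j)^\dagger(BL_j).
\end{align}
Therefore
\begin{equation}
 \cK(\cS_w)\subseteq\cS_{w+2},\qquad
 \cL^\dagger(\cS_w)\subseteq\cS_{w+2}.
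 \label{eq:shift}
\end{equation}
Each $\cS_w$ is closed under taking adjoints, so $P_w$ preserves Hermiticity.
The definition of $\Lambda_\eps$ also gives
\begin{equation}
 \Lambda_\eps(\eps^wO)=\sum_{w'\leq w}\eps^{w-w'}P_{w'}O
 \longrightarrow P_wO\qquad\text{for }O\in\cS_w .
 \label{eq:rule}
\end{equation}

\subsection{Isometry for one interval}
\label{app:dilation}

The environment records the number $l$ of jumps, their types
$j_1,\ldots,j_l$, and their rescaled times $0<s_1<\cdots<s_l<1$. Its Hilbert
space is the direct sum, over $l$ and the types, of the $L^2$ spaces of these
simplices. The Dyson expansion of $e^{\tau\cL}$ shows that the map $U$ with
components
\begin{equation}
 U(j_1,s_1;\ldots;j_l,s_l)
 =\eps^l\,e^{\tau K}L_{j_l}(\tau s_l)\cdots L_{j_1}(\tau s_1),
 \qquad
 L_j(t)=e^{-tK}L_je^{tK}=\sum_{k\geq0}\frac{t^k}{k!}\cD^k(L_j),
 \label{eq:dyson}
\end{equation}
is an isometry that implements $e^{\tau\cL}$.

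Splitting the record at a physical time $s$ factorizes $U$ into isometries
$U_{[s,\tau]}U_{[0,s]}$. Differentiating the no-jump propagators, with
$\dot K=-iG$, gives
\begin{equation}
 \dot U=-i\int_0^\tau U_{[s,\tau]}\,G\,U_{[0,s]}\,ds .
\end{equation}
Equation~\eqref{eq:beta0} follows, because
$U_{[0,s]}^\dagger GU_{[0,s]}=e^{s\cL^\dagger}(G)$.

\subsection{Graded Kraus operators}
\label{app:kraus}

A formal word $z=((j_1,k_1),\ldots,(j_l,k_l))$ has weight
$|z|=\sum_i(2k_i+1)$ and value
$A_z=\cD^{k_l}(L_{j_l})\cdots\cD^{k_1}(L_{j_1})$. Let $g_z$ be the
environment vector that equals $\prod_is_i^{k_i}/k_i!$ on the component
$(j_1,\ldots,j_l)$ and vanishes elsewhere. Distinct words give distinct
monomials or distinct components, so the $g_z$ are linearly independent.
Expanding Eq.~\eqref{eq:dyson} gives
\begin{equation}
 U=e^{\tau K}\sum_z\eps^{|z|}A_z\otimes g_z .
\end{equation}
The series converges absolutely for small $\eps$, since $\|g_z\|\leq1$ while
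$\|A_z\|$ and the number of words grow at most exponentially with the weight.

Choose words $z_a$, listed in order of nondecreasing weight $w_a=|z_a|$, such
that for every $w$ the operators $B_a=A_{z_a}$ with $w_a\leq w$ form a basis
of $\cV_w$. Write $A_z=\sum_ac_a(z)B_a$. Then $c_a(z)=0$ for $|z|<w_a$, and
\begin{equation}
 U=e^{\tau K}\sum_a\eps^{w_a}B_a\otimes\phi_a(\eps),\qquad
 \phi_a(\eps)=\sum_{|z|\geq w_a}\eps^{|z|-w_a}c_a(z)\,g_z .
\end{equation}
The coefficient of $g_{z_b}$ in the finite sum $\phi_a(0)$ is $\delta_{ab}$.
The vectors $\phi_a(\eps)$ are therefore linearly independent at $\eps=0$,
and hence for small $\eps$.

Gram--Schmidt orthonormalization in the listed order gives
$\phi_a(\eps)=\sum_{b\leq a}\Gamma_{ba}(\eps)\ket{e_b}$, where $\Gamma$ is
continuous at $\eps=0$ and has a positive diagonal. The Kraus operators and
their limits are
\begin{equation}
 E_b=e^{\tau K}\sum_{a\geq b}\eps^{w_a}\Gamma_{ba}(\eps)B_a,\qquad
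 \bar E_b=\sum_{a\geq b,\ w_a=w_b}\Gamma_{ba}(0)B_a .
 \label{eq:kraus}
\end{equation}
By triangularity, the $\bar E_b$ with $w_b\leq w$ form a basis of $\cV_w$.
The matrix $\Gamma(0)$ is the Cholesky factor of the Gram matrix of the
$\phi_a(0)$, so it is computed from integrals of monomials.

\subsection{Limit of the rescaled maps}
\label{app:limit}

Since $\eps^{-w_b}E_b\to\bar E_b$,
\begin{equation}
 \Psi_\eps(x)_b=\sum_{b'}x_{bb'}\eps^{-\min(w_b,w_{b'})}E_{b'}
 \longrightarrow
 \Psi_0(x)_b=\sum_{b':\,w_{b'}\leq w_b}x_{bb'}\bar E_{b'} .
\end{equation}
If $\Psi_0(x)=0$, then $x_{bb'}=0$ whenever $w_{b'}\leq w_b$. Hermiticity
then forces $x=0$, so $\Psi_0$ is injective.

Next, $e^{\tau K^\dagger}Oe^{\tau K}=e^{\tau\cK}(O)$, and
Eq.~\eqref{eq:kraus} gives
\begin{equation}
 U^\dagger h(x)U=\sum_{b,b'}x_{bb'}\sum_{a\geq b,\ a'\geq b'}\ \sum_{j\geq0}
 \frac{\Gamma_{ba}^*\Gamma_{b'a'}}{j!}\,
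 \eps^{\theta}\,\cK^j(B_a^\dagger B_{a'}),\qquad
 \theta=w_a+w_{a'}+2j-\min(w_b,w_{b'}).
 \label{eq:yield}
\end{equation}
Because $\min(w_b,w_{b'})\leq\min(w_a,w_{a'})$, one has
$\theta\geq\max(w_a,w_{a'})+2j$. By Eq.~\eqref{eq:shift}, each operator
$\cK^j(B_a^\dagger B_{a'})$ thus lies in $\cS_\theta$. In particular, the sum
lies in $\cS_\ell$. The terms with $\theta>\ell$ add up to $O(\eps^{\ell+1})$
and still vanish in the limit after $\Lambda_\eps$ is applied.
Equation~\eqref{eq:rule} applies to the finitely many remaining terms. Hence
$\Phi_\eps\to\Phi_0$, where $\Phi_0(x)$ is Eq.~\eqref{eq:yield} with $\Gamma$
evaluated at zero and $\eps^\theta$ replaced by $P_\theta$.

To prove that $\Phi_0$ is onto, let $x$ be supported on the pairs with
$\max(w_b,w_{b'})=w$. Then
$U^\dagger h(x)U=\eps^w[\sum x_{bb'}\bar E_b^\dagger\bar E_{b'}+o(1)]$, so
\begin{equation}
 P_{w'}\Phi_0(x)=0\quad(w'<w),\qquad
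 P_w\Phi_0(x)=P_w\sum_{b,b'}x_{bb'}\bar E_b^\dagger\bar E_{b'} .
\end{equation}
The products $\bar E_b^\dagger\bar E_{b'}$ with $w_b,w_{b'}\leq w$ span
$\cS_w$, and those with both weights below $w$ lie in $\cS_{w-1}$. Every
Hermitian element of the range of $P_w$ is therefore obtained from some $x$,
which can be replaced by its Hermitian part. Solving successively for
$w=0,1,\ldots,\ell$ proves surjectivity. By convergence, $\Phi_\eps$ has a
right inverse $\Phi_\eps^+$ that is bounded uniformly for small $\eps$.

Finally, for $S\in\cS_k$, Eqs.~\eqref{eq:shift} and \eqref{eq:rule} give in
the same way
\begin{equation}
 \eps^{k-2}\Lambda_\eps\int_0^\tau e^{s\cL^\dagger}(S)\,ds
 =\Lambda_\eps\sum_{j\geq0}\frac{\eps^{k+2j}(\cL^\dagger)^j(S)}{(j+1)!}
 \longrightarrow\sum_{j\geq0}\frac{P_{k+2j}(\cL^\dagger)^j(S)}{(j+1)!}.
 \label{eq:target}
\end{equation}
The choice $S=G$ and $k=m$ is Eq.~\eqref{eq:y}.

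\section{Discrete-time corrected evolution}

\subsection{Bound for adaptive protocols}
\label{app:adaptive}

Simultaneous intervals of different probes can be treated as consecutive
steps. All measurements are deferred and all controls are purified. The final
state is then $\psi=C_QV_Q\cdots C_1V_1\psi_0$, where the isometries $C_i$ do
not depend on the parameter. For $\omega'$ near the working point $\omega$,
\begin{equation}
 V_i=\sum_t\ket t\bra t\otimes e^{i(\omega'-\omega)h_t}U_t(\omega').
\end{equation}
The register $t$ holds the length of the $i$th interval. The factor
containing $h_t$ acts only on a fresh environment and has no effect on the
protocol. By monotonicity of the QFI, $F\leq4\|\dot\psi\|^2$.

Write $\dot V_i=-iV_i\beta_i+\Xi_i$ with $\beta_i=iV_i^\dagger\dot V_i$. Then
$V_i^\dagger\Xi_i=0$ and $\Xi_i^\dagger\Xi_i\leq\dot V_i^\dagger\dot V_i$. The
product rule splits $\dot\psi$ into $Q$ terms containing a $\beta_i$ and $Q$
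terms containing a $\Xi_i$. The latter are mutually orthogonal, because for
$i<j$ their inner product contains the factor $\Xi_j^\dagger V_j=0$. Thus
\begin{equation}
 \tfrac12\sqrt F\leq\|\dot\psi\|\leq Q\max_t\|\beta(t)\|
 +\Bigl(\mathbb E\sum_{i=1}^Q\|\alpha(t_i)\|\Bigr)^{1/2},
 \label{eq:adaptive}
\end{equation}
where $\mathbb E$ is the average over the selected lengths $t_i$. Equal
lengths give Eq.~\eqref{eq:upper}. The same orthogonality shows that a
composition of steps with $\beta=0$ again has $\beta=0$, and that its
$\|\alpha\|$ is at most the sum of the individual norms.

\subsection{Recovery map}
\label{app:recovery}

The recovery is obtained from the states of the environment, as in
Ref.~\cite{Beny2010}. Let $\ket{c_i}$ purify $\rho_i$ on the probe and an
ancilla, and encode $\ket i\mapsto\ket i\ket{c_i}$. Let $\sigma_s$ be the
environment state produced by $\rho_s$. It has full rank on the span of the
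$\ket{e_b}$, because $\rho_s>0$ and the $E_b$ are linearly independent. The
QFI of the path $s\mapsto\sigma_s$ is
\begin{equation}
 \sup_{h\neq0}\frac{[\Tr(h\,\partial_s\sigma_s)]^2}{\Tr(\sigma_sh^2)}
 \leq4\chi^2 .
\end{equation}
The Bures line element is one half of the square root of the QFI, so the
Bures distance between $\sigma_0$ and $\sigma_1$ is at most $\chi$. By
Uhlmann's theorem \cite{Bures}, there is a unitary $R$ on the probe and
ancilla such that $\|Uc_0-RUc_1\|\leq\chi$ and the two vectors have a
nonnegative overlap.

The recovery applies $R$ if the label is $1$ and then discards the probe and
ancilla. It preserves the logical populations and multiplies $\ket0\bra1$ by
$\xi=\langle RUc_1|Uc_0\rangle$, which is at least $1-\chi^2/2$ at the
working point. Furthermore,
\begin{equation}
 \dot\xi=\langle R\dot Uc_1|Uc_0\rangle+\langle RUc_1|\dot Uc_0\rangle .
\end{equation}
Replacing $Uc_0$ by $RUc_1$ in the first term, and conversely in the second,
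changes the sum by at most $2\|\dot U\|\chi$. The result is
$i\Tr(\rho_1\beta_0)-i\Tr(\rho_0\beta_0)$, which proves Eq.~\eqref{eq:code}.

The labels can wait in the memory, so the $Q$ intervals may be grouped into
blocks in any way. Encoding $\ket i\mapsto\ket i^{\otimes Q_0}$ turns a block
of $Q_0$ intervals into one qubit whose coherence is multiplied by
$\xi^{Q_0}$. The QFI of a qubit is at least the squared speed of its Bloch
vector, which gives Eq.~\eqref{eq:ghz}.

\section{Optimal sensitivity}
\label{app:scaling}

\subsection{Heisenberg-like regime}

For the upper bound, let $k\geq1$ and choose a Hermitian $S\in\cS_k$ with
$\|G-S\|=\Delta_k$. Applying $\Phi_\eps^+$ to the left-hand side of
Eq.~\eqref{eq:target} gives a bounded family of matrices $x_\eps$. For
$h=\eps^{2-k}h(x_\eps)$,
\begin{equation}
 \beta=\int_0^\tau e^{s\cL^\dagger}(G-S)\,ds,\qquad
 \|\beta\|\leq\tau\Delta_k,\qquad
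 \|\alpha\|\leq\bigl(\tau\|G\|+\eps^{2-k}\|\Psi_\eps(x_\eps)\|\bigr)^2
 \leq C\tau^{2-k}.
 \label{eq:step}
\end{equation}
Equation~\eqref{eq:upper} then gives
\begin{equation}
 \tfrac12\sqrt F\leq\Delta_k\cT+\sqrt{C\cT\tau^{1-k}} .
 \label{eq:HLupper}
\end{equation}
The last term is $o(\cT)$ in the regime \eqref{eq:regime}.

For the lower bound, let $0\leq k<m$. By duality of the operator and trace
norms, there is a Hermitian $W$ orthogonal to $\cS_k$ with $\|W\|_1=2$ and
$\Tr(WG)=2\Delta_k$. Since $I\in\cS_k$, its positive and negative parts
$W_\pm$ are states. Fix $0<\eta<1$ and take
$\rho_{0,1}=(1-\eta)W_\pm+\eta I/d$. For $h=h(x)$, the two traces in
Eq.~\eqref{eq:chi} are controlled by
\begin{equation}
 \Tr[WU^\dagger hU]=\sum_{w>k}\eps^w\Tr[WP_w\Phi_\eps(x)]
 =O(\eps^{k+1})\|x\|,\qquad
 \Tr[\rho_sU^\dagger h^2U]\geq\frac\eta d\|\Psi_\eps(x)\|^2
 \geq c\eta\|x\|^2 .
\end{equation}
The last step uses the injectivity of $\Psi_0$. Hence
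$\chi^2\leq C\tau^{k+1}/\eta$, and $\chi=0$ if $k\geq\ell$. Since
$\beta_0=\tau G+O(\tau^2)$, Eq.~\eqref{eq:code} gives
$|\dot\xi|=2(1-\eta)\Delta_k\tau[1+o(1)]$. Equation~\eqref{eq:ghz} and
Bernoulli's inequality now yield
\begin{equation}
 F\geq4(1-\eta)^2\Delta_k^2\,\cT^2\,(1-Q\chi^2)\,[1+o(1)],\qquad
 Q\chi^2\leq C\cT\tau^k/\eta,
 \label{eq:HLlower}
\end{equation}
where the $o(1)$ refers to $\tau\to0$ and does not depend on $Q$. Taking the
limit \eqref{eq:regime}, and then $\eta\to0$, proves the first case of
Eq.~\eqref{eq:sharp}.

\subsection{Length of the window}

The choice $h=0$ in Eq.~\eqref{eq:upper} gives $F\leq C\cT^2$. For finite
$m$, Eq.~\eqref{eq:HLupper} with $k=m$ gives $F\leq C\cT\tau^{1-m}$.

Conversely, take $k=m-1$ and $\eta=1/2$ in Eq.~\eqref{eq:HLlower}. There is a
constant $c_1>0$ such that any block of $Q'\leq Q_0=\lfloor
c_1\tau^{-m}\rfloor$ intervals has $Q'\chi^2\leq1/2$, and hence QFI at least
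$c(Q'\tau)^2$. If $Q\leq Q_0$, a single block gives $F\geq c\cT^2$.
Otherwise $\lfloor Q/Q_0\rfloor\geq Q/(2Q_0)$ independent blocks give
$F\geq cQQ_0\tau^2/2$, which is of order $\cT\tau^{1-m}$. For $m=\infty$,
take $k=\ell$, for which $\chi=0$. This proves Eq.~\eqref{eq:main}.

For finite $m$, an interval of length $t>\tau_0$ can be divided into equal
pieces with length in $[\tau_0/2,\tau_0]$. Composing the isometries of
Eq.~\eqref{eq:step} with $k=m$ gives
\begin{equation}
 \beta(t)=0,\qquad\|\alpha(t)\|\leq Ct\qquad(t>\tau_0).
 \label{eq:long}
\end{equation}
In particular, $F\leq C\cT$ for $\tau>\tau_0$.

\subsection{SQL-like regime}

Let $k\geq m$. For the upper bound, let $x_*$ solve Eq.~\eqref{eq:kappa} and
put $x_\eps=x_*+\Phi_\eps^+\Pi_k[y_\eps-\Phi_\eps(x_*)]$. Then
$x_\eps\to x_*$ and $\Pi_k[y_\eps-\Phi_\eps(x_\eps)]=0$. For
$h=\eps^{2-m}h(x_\eps)$,
\begin{equation}
 \beta=\eps^{2-m}\sum_{w>k}\eps^wP_w[y_\eps-\Phi_\eps(x_\eps)]
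 =O(\eps^{k+3-m}),\qquad
 \sqrt{\|\alpha\|}=\eps^{2-m}\bigl[\tfrac12\sqrt{\kappa_k}+o(1)\bigr].
\end{equation}
The ratio of the first to the second term in Eq.~\eqref{eq:upper} is
$O(\sqrt Q\,\eps^{k+1})=O(\sqrt{\cT\tau^k})$, and it is zero if $k\geq\ell$.
Hence $F\leq[1+o(1)]\kappa_k\cT\tau^{1-m}$.

For the lower bound, a code is built from the dual of Eq.~\eqref{eq:kappa}.
For a state $\rho$, let $N_\rho(x)=\Tr[\rho\,\Psi_0(x)^\dagger\Psi_0(x)]$.
This function is convex in $x$ and linear in $\rho$, and the set of states is
compact. The minimax theorem gives
$\kappa_k/4=\max_\rho\inf_xN_\rho(x)$, with $x$ ranging over the feasible set
of Eq.~\eqref{eq:kappa}. Fix $0<\eta<1$. Mixing a maximizer with $I/d$ gives
a full-rank state $\rho$ with
\begin{equation}
 \mu:=\min_xN_\rho(x)\geq(1-\eta)\kappa_k/4 .
\end{equation}
The quadratic form $N_\rho$ is positive definite. At its constrained
minimizer $x_0$, the associated bilinear form $N_\rho(x_0,\cdot)$ vanishes on
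the kernel of $\Pi_k\Phi_0$. It therefore equals $\Tr[A\Phi_0(\cdot)]$ for
some Hermitian $A\in\cS_k$. Evaluation at $x_0$ and the Cauchy--Schwarz
inequality give
\begin{equation}
 \Tr(Ay)=\mu,\qquad
 \bigl(\Tr[A\Phi_0(x)]\bigr)^2\leq\mu N_\rho(x)\quad\text{for all }x .
\end{equation}

The operator $W'=\eps^k\Lambda_\eps(A)$ stays bounded as $\eps\to0$, and
$\Tr W'=\eps^k\Tr A$. Since $\Lambda_\eps$ is self-adjoint, convergence of the
rescaled maps and positivity of $N_\rho$ imply, uniformly in $h$,
\begin{equation}
 \bigl(\Tr[W'U^\dagger hU]\bigr)^2
 \leq\eps^{2k}[\mu+o(1)]\Tr[\rho\,U^\dagger h^2U],\qquad
 \Tr(W'\beta_0)=\eps^{k+2-m}[\mu+o(1)] .
 \label{eq:dual}
\end{equation}
Both relations also hold for the traceless operator $W=W'-(\Tr W')\rho$. For
the first, apply Eq.~\eqref{eq:dual} to $h-\Tr(\rho U^\dagger hU)I$, whose
second moment is no larger than that of $h$. For the second, the change is
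$O(\eps^{k+2})$, which is negligible because $m\geq1$.

Choose $\delta>0$, independent of $\eps$, such that
$\rho_{0,1}=\rho\pm\delta W\geq(1-\eta)\rho$. For small $\eps$,
Eqs.~\eqref{eq:chi} and \eqref{eq:code} give
\begin{equation}
 \chi\leq\bar\chi:=\frac{\delta\sqrt\mu\,\eps^k}{1-\eta},\qquad
 \dot\xi=-2i\delta\mu\,\eps^{k+2-m}[1+o(1)],\qquad
 \frac{|\dot\xi|^2}{\bar\chi^2}\geq(1-\eta)^3\kappa_k\tau^{2-m}[1+o(1)] .
\end{equation}
Additional dephasing of the label makes $\xi=1-\bar\chi^2/2$ and changes
$\dot\xi$ only by a factor $1+o(1)$.

Fix $\zeta>0$ and form blocks of $Q_0=\lceil\zeta/\bar\chi^2\rceil$ intervals.
In terms of the local parameter $\phi=Q_0|\dot\xi|(\omega'-\omega)$, the block
channel and its first derivative converge to those of the channel in
Eq.~\eqref{eq:squeezed}. The QFI of a state $\varrho$ equals
$\sup_O[2\Tr(O\,\partial_\phi\varrho)-\Tr(O^2\varrho)]$, with $O$ Hermitian,
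so it is lower semicontinuous in the state and its derivative. For a fixed,
sufficiently large $\nu$ and all small $\eps$, a squeezed state of $\nu$
blocks thus has QFI for $\omega$ at least
$(1-\eta)\nu Q_0^2|\dot\xi|^2/(e^\zeta-1)$.

Since $Q/Q_0$ is of order $\cT\tau^{k-1}\to\infty$, all but a vanishing
fraction of the intervals can be divided into such groups. Adding their
contributions gives
\begin{equation}
 F\geq(1-\eta)^4\frac{\zeta}{e^\zeta-1}\,\kappa_k\cT\tau^{1-m}\,[1+o(1)] .
\end{equation}
Letting $\eta,\zeta\to0$ proves the second case of Eq.~\eqref{eq:sharp}.

\subsection{Arbitrary schedules and terminal-only recovery}

Let $2\leq m<\infty$ and $t_*=\tau_0Q^{-1/m}$. For lengths $t<t_*$, take
$h_t=0$, so that $\|\beta\|\leq t_*\|G\|$ and
$\|\alpha\|\leq t_*^2\|G\|^2\leq Ct_*^{2-m}$. For $t_*\leq t\leq\tau_0$,
Eq.~\eqref{eq:step} with $k=m$ gives $\beta=0$ and
$\|\alpha\|\leq Ct_*^{2-m}$. For longer intervals, use Eq.~\eqref{eq:long}.
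Equation~\eqref{eq:adaptive} becomes
\begin{equation}
 \tfrac12\sqrt F\leq Qt_*\|G\|+\sqrt{C(Qt_*^{2-m}+\cT)},
\end{equation}
which implies Eq.~\eqref{eq:budget} and the lower bound on $Q_{\min}$. For
the upper bound on $Q_{\min}$, use Eq.~\eqref{eq:HLlower} with $k=m-1$,
choosing first $\eta$ and then $\cT\tau^{m-1}$ as sufficiently small
constants.

For Eq.~\eqref{eq:terminal}, Eq.~\eqref{eq:main} shows that $F(n,t,t)/t$ is
of order $\min\{n^2t,nt^{1-m}\}$ for $t\leq\tau_0$. This minimum is at most
$n^{2-1/m}$, with equality at $t=n^{-1/m}$. For $t>\tau_0$ the rate is at most
$Cn$, by Eq.~\eqref{eq:long}.

\section{Code-specific analytical results}
\label{app:qubit}

\subsection{Exact rate under perpendicular noise}

In the qubit model, the populations are exchanged with probability $q$ and
retained with probability $p=1-q$. On the span of $\ket0\bra1$ and
$\ket1\bra0$, the generator is
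\begin{equation}
 -\gamma I+\begin{pmatrix}-2i\omega&\gamma\\ \gamma&2i\omega\end{pmatrix},
\end{equation}
and the square of the second matrix is $-\Omega^2I$. Hence
$\ket0\bra1\mapsto u\ket0\bra1+v\ket1\bra0$, with $u$ and $v$ as in
Eq.~\eqref{eq:uvq}. Direct substitution gives
\begin{equation}
 |u|^2-v^2=e^{-2\gamma\tau}=p-q,\qquad
 D:=p^2-|u|^2=q^2-v^2
 =e^{-2\gamma\tau}\Bigl[\sinh^2\gamma\tau
   -\frac{\gamma^2}{\Omega^2}\sin^2\Omega\tau\Bigr].
 \label{eq:D}
\end{equation}
For $\omega\neq0$ one has $\Omega^2>-\gamma^2$, and therefore $D>0$.

Set $(p_0,\eta_0,\varphi_0)=(p,|u|/p,-\arg u)$ and
$(p_1,\eta_1,\varphi_1)=(q,v/q,0)$. The channel has the four nonzero,
Hilbert--Schmidt orthogonal Kraus operators
\begin{equation}
 E_{s,+}=\sqrt{\frac{p_s(1+\eta_s)}2}\,X^se^{-i\varphi_sZ/2},\qquad
 E_{s,-}=\sqrt{\frac{p_s(1-\eta_s)}2}\,X^sZe^{-i\varphi_sZ/2},\qquad s=0,1,
\end{equation}
which define the isometry used here. Let $h$ have the real entries
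$-\lambda_s$ between $(s,+)$ and $(s,-)$, and no others. With
$\vartheta_s=\dot\varphi_s+2\lambda_s\sqrt{1-\eta_s^2}$, multiplication gives
\begin{equation}
 \beta=\frac Z2\sum_sp_s\vartheta_s,\qquad
 4\alpha=I\sum_sp_s\left[\frac{\dot\eta_s^2}{1-\eta_s^2}
  +\eta_s^2\dot\varphi_s^2
  +\frac{(\vartheta_s-\eta_s^2\dot\varphi_s)^2}{1-\eta_s^2}\right].
\end{equation}

This family contains an optimal $h$. To see this, note that
$\dot E_{s,\pm}$ is a real combination of $E_{s,\pm}$ and $iE_{s,\mp}$. Every
other real parameter of $h$ adds a term orthogonal to these two operators for
the inner product $\operatorname{Re}\Tr(A^\dagger B)$, and leaves
$\Tr(Z\beta)$ unchanged. Removing those parameters therefore cannot increase
$\Tr\alpha$ and preserves $\Tr(Z\beta)=0$. Within the family, this condition
is equivalent to $\beta=0$, and the general inequality
$\|\alpha\|\geq\frac12\Tr\alpha$ is an equality.

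Minimizing subject to $\sum_sp_s\vartheta_s=0$ by the Cauchy--Schwarz
inequality gives
\begin{align}
 4\min_{\beta=0}\|\alpha\|
 &=\sum_sp_s\left[\frac{\dot\eta_s^2}{1-\eta_s^2}
   +\eta_s^2\dot\varphi_s^2\right]
   +\frac{\bigl(\sum_sp_s\eta_s^2\dot\varphi_s\bigr)^2}
         {\sum_sp_s(1-\eta_s^2)}\nonumber\\
 &=\frac{p(\partial_\omega|u|)^2+q\dot v^2
     +(p-|u|^2)|u|^2\dot\varphi_0^2}{D}
  =\tau f(\tau).
\end{align}
The second equality uses $\sum_sp_s(1-\eta_s^2)=D/(pq)$. The third uses
$|\dot u|^2=(\partial_\omega|u|)^2+|u|^2\dot\varphi_0^2$, together with
$|u|\,\partial_\omega|u|=v\dot v$ and $p-|u|^2=q-v^2$, both of which follow
from Eq.~\eqref{eq:D}.

Equation~\eqref{eq:upper} now gives Eq.~\eqref{eq:f}. Attainability follows
from Theorem~2 of Ref.~\cite{Zhou2021}. It states that, whenever $\beta=0$ is
feasible, the optimal ancilla-assisted QFI per channel use converges to
$4\min_{\beta=0}\|\alpha\|$, for both parallel and sequential strategies.
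Equation~\eqref{eq:fsmall} follows from the expansions
\begin{equation}
 q,v=\gamma\tau+O(\tau^2),\qquad
 \dot u=-2i\tau+O(\tau^2),\qquad
 \dot v=O(\tau^3),\qquad
 D=\tfrac43\gamma^2\omega^2\tau^4+O(\tau^5).
 \label{eq:expansions}
\end{equation}

\subsection{Repetition code}

A syndrome with $j<n_0/2$ minority qubits results either from flips of those
qubits or from flips of the other $n_0-j$. After the correction and the phase
rotation, one cycle acts on the logical coherence as
\begin{equation}
 \rho_{01}\longmapsto\sum_{j<n_0/2}\binom{n_0}{j}e^{i(n_0-j)\varphi}
 \left[u^{n_0-j}v^j\rho_{01}+(u^*)^jv^{n_0-j}\rho_{10}\right].
\end{equation}
Compare this with the dephasing channel that multiplies $\rho_{01}$ by
$(ue^{i\varphi}+v)^{n_0}$. For $n_0\geq7$, every term of the difference
contains at least four factors of $v$. The logical populations are exchanged
with an $\omega$-independent probability $O(\tau^4)$. By
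Eq.~\eqref{eq:expansions}, the two channels therefore differ by $O(\tau^4)$,
and their derivatives by $O(\tau^5)$.

At the working point,
\begin{equation}
 ue^{i\varphi}+v=|u|+v=1-\frac D{p+|u|}-\frac D{q+v}
 =1-\tfrac23\gamma\omega^2\tau^3+O(\tau^4),\qquad
 \dot ue^{i\varphi}+\dot v=-2i\tau+O(\tau^2).
\end{equation}
With $\zeta$ fixed as in Eq.~\eqref{eq:zeta}, there are
$M=t/\tau=O(\tau^{-3})$ cycles. Channels have unit diamond norm, and the
derivative of each cycle is $O(\tau)$. A telescoping sum thus shows that the
two $M$-fold products differ by $O(M\tau^4)=O(\tau)$, and their derivatives by
$O(M^2\tau^5)=O(t\tau)$.

In terms of $\phi=2n_0t(\omega'-\omega)$, the logical channel and its first
derivative consequently converge to those of the dephasing channel with
coherence $e^{-\zeta/2-i\phi}$. A logical $Y$ measurement on the evolved state
$\ket{+_L}$ has limiting Fisher information $e^{-\zeta}$ for $\phi$, which is
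Eq.~\eqref{eq:block}. For $\nu$ blocks, lower semicontinuity of the QFI and
Eq.~\eqref{eq:squeezed} give Eq.~\eqref{eq:css}, because
\begin{equation}
 \frac{(2n_0t)^2}{n_0t}=\frac{3\zeta}{\gamma\omega^2\tau^2}.
\end{equation}

\end{document}
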